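# Exact Analysis of the Eötvös Experiment and Limits on Generalized 5th Forces

Claude

*Autonomous unpublished manuscript*

## Abstract

Mueterthies *et al.* have argued that a force coupling to baryon number could have produced the pattern in the data of Eötvös, Pekár and Fekete (EPF) while escaping later torsion balances. We derive the response of the EPF balance to an arbitrary force field, with no expansion of the field. The signal is bounded by the horizontal field at the sample, so gradients and curls give no separate sensitivity. We then constrain whole classes of forces using Eöt-Wash data taken at nearly the same latitude. Forces from motion through a medium are excluded for all values of their coefficients, up to multipole order 10 for declinations within 60° and up to order 2 within 89°. The proposed magnetic 5th force of the rotating Earth falls short by a factor of 7000. For forces from nearby matter, $n+1$ mediators can generically evade $n$ null results. However, under a stated statistical model of the sites, the observed contrast between the experiments has probability at most $3\times10^{-9}\Lambda^2$ for any number of mediators, where $\Lambda$ is the relative irregularity of the sites.

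## I. Introduction

The accelerations measured by EPF in Budapest [1] correlate with the baryon-to-mass ratio $q=B/\mu$ of their samples, with slope [2,5]

$$
\Delta\kappa/\Delta q=(5.65\pm0.71)\times10^{-6}. \tag{1}
$$

Far more sensitive experiments have not found the Yukawa force proposed to explain this. The conflict is known as the Eötvös paradox [3].

Mueterthies *et al.* [4] approached it by expanding a general force to first order about the pivot of a balance carrying point masses. They found gradient terms in the EPF signal that were absent from the Eöt-Wash (E-W) signal, and tuned a scalar-vector model to vanish at the E-W apparatus. They also suggested forces with nonzero curl, arising from the Earth's motion through a medium. They left open whether some interaction would appear in the EPF experiment alone. Later papers have maintained this possibility [5,6] and added a magnetic force generated by the Earth's rotation [7].

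Existing limits do not settle the question. The E-W group bounds single Yukawa forces and uniform space-fixed accelerations [8,9], and long-range scalar-vector cancellations have been constrained [10]. These analyses do not cover arbitrary angular dependence or arbitrary cancellations among ranges. A conventional explanation of Eq. (1), based on sample shapes and gravity gradients, has been proposed by Tóth [11].

This paper establishes three results:

1. The EPF signal obeys an exact formula that contains no derivative of the force. The result of Ref. [4] is its first-order expansion.
2. Forces due to a medium, up to stated multipole orders and outside a polar cap of directions, cannot be adjusted to give Eq. (1). Forces due to the Earth's rotation can do so only if they have a node at Seattle.
3. Forces due to nearby matter can be adjusted, but we bound the probability of the required coincidence uniformly over force laws.

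Only the probability bound uses a statistical model of the sites.

Section II gives the torque, and Secs. III and IV apply it to the two experiments. Section V states what a successful model must do. Section VI treats the three classes of forces.

## II. Exact Torque on a Torsion Balance

We take $z$ downward along the plumb line, $x$ North and $y$ East. A mass element feels the force $[\vec g(\vec r)+q\vec f(\vec r)]\,dm$, where $\vec g$ contains all composition-independent accelerations. The field $\vec f$ need not be uniform or conservative. Its horizontal part is $\vec f_\perp$. As in Ref. [4], the pendulum is a rigid body turning about the plumb line and is read in equilibrium. For the mechanics of such balances see Ref. [12].

Let the exchangeable sample have mass $m$ and occupy the region $V(\phi)$ when the beam has azimuth $\phi$. The torque about the fiber is

$$
\mathcal T(\phi;q)=\mathcal T_0(\phi)+qM(\phi),\qquad
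M(\phi)=\int_{V(\phi)}(xf_y-yf_x)\,dm. \tag{2}
$$

Here $\mathcal T_0$ includes all of gravity and the new force on the rest of the pendulum.

Let $\bar r_\perp$ be the mean distance of the sample's mass from the fiber. Let $f_{\max}$ be the largest value of $|\vec f_\perp|$ on the sample during the measurements. Then

$$
|M(\phi)|\le\int_{V(\phi)}r_\perp|\vec f_\perp|\,dm\le m\bar r_\perp f_{\max}. \tag{3}
$$

A half turn sends $(x,y,z)$ to $(-x,-y,z)$. Writing $\vec f^{\,e}=\tfrac12[\vec f(x,y,z)+\vec f(-x,-y,z)]$, we find

$$
M(\phi)-M(\phi+\pi)=2\int_{V(\phi)}(xf^e_y-yf^e_x)\,dm. \tag{4}
$$

All terms odd in $(x,y)$ cancel from this difference, including a uniform vertical curl. The component $f_z$ never enters.

## III. Application to the EPF Balance

EPF read the twist $\psi_k$ at four settings $\phi_k$, with $k=N,E,S,W$. For a fiber of torsion constant $\tau$,

$$
\tau\psi_k=\mathcal T(\phi_k+\psi_k;q). \tag{5}
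$$

We assume that the equilibrium is stable, with $\tau-\partial_\phi\mathcal T\ge\tau_*>0$ over the deflections involved.

To isolate the signal due to baryon number, we change $q$ to $q'=q-\Delta q$ with everything else fixed. Changes of shape and drifts between runs add terms that survive at $\Delta q=0$; these are the effects studied in Ref. [11]. Subtracting the two versions of Eq. (5) gives

$$
\tau(\psi_k-\psi_k')=\Delta q\,M(\phi_k+\psi_k)+\big[\mathcal T(\phi_k+\psi_k;q')-\mathcal T(\phi_k+\psi_k';q')\big].
$$

By the mean value theorem applied to the bracket,

$$
\psi_k-\psi_k'=\frac{\Delta q\,M(\phi_k+\psi_k)}{\tau_k},\qquad \tau_k\ge\tau_*. \tag{6}
$$

Define $\sigma=\psi_N-\psi_S$ and $\nu=\psi_E-\psi_W$, and let $L$ be the arm length. Apart from a separate correction for shifts of the zero azimuth, the EPF observable is [1,4]

$$
\eta_{\rm EPF}=-\frac{\tau\sigma}{2mLg}\left(\frac\nu\sigma-\frac{\nu'}{\sigma'}\right)
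=-\frac{\tau}{2mLg}\left[(\nu-\nu')-\frac{\nu'}{\sigma'}(\sigma-\sigma')\right]. \tag{7}
$$

Inserting Eq. (6), we obtain the exact response

$$
f_{\rm EPF}\equiv\frac{g\,\eta_{\rm EPF}}{\Delta q}
=\frac{F_W-F_E}{2}+\frac{\nu'}{\sigma'}\,\frac{F_N-F_S}{2},
\qquad
F_k=\frac{\tau}{\tau_k}\,\frac{M(\phi_k+\psi_k)}{mL}. \tag{8}
$$

For repeated readings in a slowly varying field, each $F_k$ is replaced by its average. In either case Eq. (3) gives

$$
\boxed{\;|f_{\rm EPF}|\le C f_{\max},\qquad
C=\left(1+\left|\frac{\nu'}{\sigma'}\right|\right)\frac{\tau}{\tau_*}\,\frac{\bar r_\perp}{L}.\;} \tag{9}
$$

This holds for any field and any sample shape.

To recover Ref. [4], take a point sample at depth $h$ and a field linear in position. Set $\tau_k=\tau$ and neglect $\psi_k$ in $M$. Equations (4) and (8) then give

$$
f_{\rm EPF}=f_x(0,0,h)+\frac\nu\sigma f_y(0,0,h). \tag{10}
$$

The axes of Ref. [4] are tilted from ours by the plumb angle $\beta$. In those axes the point in Eq. (10) is $(-hs_\beta,0,h)$, with $s_\beta=\sin\beta$, and our $x$ direction is $(1,0,s_\beta)$. In terms of the field $f_{5i}$ and gradients $d_{5ij}$ at the pivot, Eq. (10) becomes

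$$
f_{5x}+s_\beta f_{5z}+hd_{5xz}+hs_\beta(d_{5zz}-d_{5xx})
+\frac\nu\sigma\big(f_{5y}+hd_{5yz}-hs_\beta d_{5yx}\big). \tag{11}
$$

Keeping $\psi_k$ in the gradient terms adds $L\nu(d_{5yy}-d_{5xx})$, which is the one remaining term of Ref. [4]. Every gradient term found there therefore just transports the field from the pivot to the sample.

## IV. Application to the Eöt-Wash Balance

The E-W pendulum is a few centimeters across, and we treat it as a point dipole. If $\vec p$ is its dipole moment of $q$, Eq. (2) gives the torque $p_xf_y-p_yf_x$. Continuous rotation therefore measures both components of $\vec f_\perp$.

For Be and Ti, with $|\Delta q|=2.4\times10^{-3}$, Schlamminger *et al.* found in Seattle [8]

$$
\Delta a_N=(0.6\pm3.1)\times10^{-15}\ {\rm m/s^2},\qquad
\Delta a_W=(-2.5\pm3.5)\times10^{-15}\ {\rm m/s^2}. \tag{12}
$$

The measured field $\vec f_{\rm EW}$ and the resulting 95% limit on a steady field in any horizontal direction are

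$$
|\vec f_{\rm EW}|=1.1\times10^{-12}\ {\rm m/s^2},\qquad
|\vec f_\perp|\le f_{\rm dc}=5\times10^{-12}\ {\rm m/s^2}. \tag{13}
$$

The signal was identified by interchanging the test bodies, and the corrections applied to it totalled less than $3\times10^{-15}$ m/s². A large force from an unexpected direction could not have been removed as background.

The same experiment limits a varying field. Its 75 days of data were cut into segments of about 2400 s, so there were $n_s\le2700$ segments. The statistical errors, $2.5$ and $2.4\times10^{-15}$ m/s², were determined from the scatter of the segments [8].

The squared error of a weighted mean of $n_s$ values is at least their variance divided by $n_s$. The scatter of the field, with both components combined, was therefore at most

$$
\frac{\sqrt{2700}\,\sqrt{2.5^2+2.4^2}\times10^{-15}\ {\rm m/s^2}}{2.4\times10^{-3}}=7.5\times10^{-11}\ {\rm m/s^2}. \tag{14}
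$$

A varying signal adds to this scatter whatever its waveform. We shall need sidereal harmonics up to the tenth, which averaging over a segment reduces by at most 13%. To allow for this, for the frequency response and for uneven sampling, we enlarge Eq. (14) by a factor of 2.7. Including the mean, we adopt

$$
\langle|\vec f_\perp|^2\rangle^{1/2}\le f_{\rm rms}=2\times10^{-10}\ {\rm m/s^2}. \tag{15}
$$

Equation (15) is our inference from the published errors. It is not a limit quoted in Ref. [8].

## V. Implications for 5th Force Models

With $\eta_{\rm EPF}=s_\beta\Delta\kappa$ and $s_\beta=1.73\times10^{-3}$ [4], Eq. (1) corresponds to $f_{\rm EPF}=(9.6\pm1.2)\times10^{-8}$ m/s². We say that a force accounts for the EPF pattern if it gives $|f_{\rm EPF}|\ge7\times10^{-8}$ m/s², two standard deviations below this value.

The last two factors of $C$ are close to unity for a slender sample and small deflections. We assume $C\le2$, which allows $|\nu'/\sigma'|$ up to about 0.9. Equation (9) then requires

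$$
f_{\max}\ge f_{\rm req}=3.5\times10^{-8}\ {\rm m/s^2}. \tag{16}
$$

For another value of $C$, $f_{\rm req}$ scales as $1/C$.

Thus $f_{\rm req}=7000f_{\rm dc}=175f_{\rm rms}$. Both balances respond to the same quantity, $\vec f_\perp$, and a successful model must make that quantity very different at the two sets of test bodies.

This is hard for a force of global origin, because the latitudes of Budapest and Seattle are

$$
\theta_B\simeq47.5^\circ,\qquad \theta_S\simeq47.66^\circ,\qquad |\theta_B-\theta_S|\le0.2^\circ. \tag{17}
$$

In the course of a day the two laboratories take almost the same orientations relative to the Earth's axis and the stars.

## VI. Classes of Forces and their Effects on the Two Experiments

### A. Scalar-Vector Models with Any Number of Mediators

Scalar and vector exchanges produce a central force equal to the Newtonian one multiplied by

$$
u(r)=\sum_i\alpha_i(1+\mu_ir)e^{-\mu_ir}. \tag{18}
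$$

Here $1/\mu_i$ is the range, and $\alpha_i$ is positive for a scalar and negative for a vector.

The numerical example of Ref. [4] has $u(0)=1600-160$, which would strengthen laboratory gravity more than a thousandfold. Its EPF signal also relies on ground tilted relative to the plumb line, since level ground gives no horizontal short-range field [13]. These defects of one example do not dispose of the class.

#### 1. Existence of tuned models

Consider $n$ null results that are linear in the force. Each has the form $\int u(r)k_j(r)\,dr$, where $k_j$ is an integrable function of bounded support fixed by the geometry. Let $k_0$ be the corresponding function for Eq. (8), and suppose that it is not a linear combination of $k_1,\dots,k_n$. Define

$$
I_j(\mu)=\int(1+\mu r)e^{-\mu r}k_j(r)\,dr,\qquad
I_j'(\mu)=-\mu\int r^2e^{-\mu r}k_j(r)\,dr. \tag{19}
$$

These functions are entire. By uniqueness of the Laplace transform, a linear relation among the $I_j$ on any interval implies the same relation among the $k_j$.

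Fix any interval of positive $\mu$. The vectors $(I_0,\dots,I_n)(\mu)$ on it span a space that contains $(1,0,\dots,0)$. Otherwise some linear form would annihilate the space but not this vector, and would express $I_0$ through the other $I_j$. The space has a basis consisting of at most $n+1$ of these vectors.

It follows that *at most $n+1$ mediators, with ranges in any prescribed interval, can reproduce the EPF slope while giving exactly zero in all $n$ experiments.* Finitely many such measurements cannot exclude the class without a further hypothesis. However, the couplings just constructed are computed from the surroundings of the null experiments. We now quantify that coincidence.

#### 2. Probability of the tuning

We allow any linear law

$$
\vec f(\vec r)=\int\vec K(\vec r\,'-\vec r)\,\rho(\vec r\,')\,d^3r', \tag{20}
$$

where $\rho$ is the baryon density and $\vec K$ is covariant under rotations about the vertical. This includes every central force, continuous spectra of mediators, and non-conservative kernels.

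We describe irregularities of the density as random fields, as is done in geodesy [14], and make two assumptions.

**(i)** In Seattle $\rho=\rho_0+\chi$. The part $\rho_0$ is fixed and arbitrary, and may contain the hillside and the walls. The random part $\chi$ has a log-concave distribution, for example a Gaussian one, that is invariant under rotations about the fiber.

**(ii)** About each position $\vec r$ of the EPF sample, $\rho$ is a part symmetric about the vertical plus a remainder $\chi_{\vec r}$. The remainder is independent of $\chi$. With coordinates centered on the respective test bodies,

$$
\Big\langle\Big|\int\vec K_\perp\chi_{\vec r}\Big|^2\Big\rangle\le\Lambda^2\Big\langle\Big|\int\vec K_\perp\chi\Big|^2\Big\rangle. \tag{21}
$$

The remainder need not be log-concave, or even random. If the two remainders come from one ensemble, then $\Lambda=1$ for every kernel. The model is intended for ranges from about a meter to kilometers, as in Ref. [4]. At much shorter ranges the distance to the nearest wall can make $\Lambda$ large.

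Let $\vec X=\int\vec K_\perp\chi$ and $s^2=\langle|\vec X|^2\rangle$. We may take $0<s<\infty$, since $s=0$ gives no EPF signal. The distribution of $\vec X$ is isotropic. It is also log-concave, because linear maps preserve log-concavity [15]. Its density $p(X)$ is therefore largest at the origin.

We bound $p(0)$ by a standard comparison. Let $p_*=p(0)e^{-X/X_0}$, normalized by $2\pi X_0^2p(0)=1$. The function $\ln(p/p_*)$ is concave and vanishes at $X=0$. Hence $p-p_*$ is nonnegative below some radius $X_1$ and nonpositive above it, so that

$$
\int(X^2-X_1^2)(p-p_*)\,d^2X\le0 .
$$

Both densities have unit mass, and the second moment of $p_*$ is $6X_0^2$. Thus $s^2\le6X_0^2$, or

$$
p(0)\le\frac{3}{\pi s^2}. \tag{22}
$$

The measured $\vec f_{\rm EW}$ is $\vec X$ plus a fixed vector and an independent measurement error. Its density obeys the same bound.

In Budapest the symmetric part of $\rho$ produces no horizontal field. Equation (21) therefore gives $\langle|\vec f_\perp|^2\rangle\le\Lambda^2s^2$ at each point of the sample. We treat the sample positions and the constants in $C$ as given. The first inequality of Eq. (3), together with Eq. (8) and Minkowski's inequality, yields

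$$
\langle f_{\rm EPF}^2\rangle\le C^2\Lambda^2s^2. \tag{23}
$$

For given $f_{\rm EPF}$, the event $|\vec f_{\rm EW}|\le\epsilon|f_{\rm EPF}|$ is a disk of area $\pi\epsilon^2f_{\rm EPF}^2$. We multiply this area by Eq. (22) and average using Eq. (23). The scale $s$, which carries the strength of the force, cancels:

$$
\boxed{\;\Pr\big(|\vec f_{\rm EW}|\le\epsilon|f_{\rm EPF}|\big)\le3C^2\Lambda^2\epsilon^2.\;} \tag{24}
$$

The power of $\epsilon$ is optimal. For identical Gaussian ensembles with no noise and $f_{\rm EPF}=f_x$, the probability is exactly $1-(1+\epsilon^2)^{-1/2}\simeq\epsilon^2/2$.

A force accounting for the EPF pattern would have given $\epsilon\le1.1\times10^{-12}/(7\times10^{-8})$. The probability of so small a ratio is at most

$$
3\times10^{-9}\,\Lambda^2. \tag{25}
$$

It can reach 5% only if $\Lambda>4000$. No trials factor is needed for the number of mediators, because the true force law is fixed independently of the terrain and Eq. (24) holds for each law.

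### B. Forces from a Medium, Including Nonzero Curl

Reference [4] proposed forces whose direction depends on both the local vertical $\hat n$ and the direction $\hat v$ of the Earth's motion through a medium. By rotational covariance, the most general horizontal field built from these two vectors is

$$
\vec f_\perp=P(c)\,\hat v_\perp+Q(c)\,\hat n\times\hat v,\qquad c=\hat n\cdot\hat v. \tag{26}
$$

We say that the force has order $\ell$ if $P$ and $Q$ are polynomials of degree less than $\ell$. Their coefficients are arbitrary. A uniform drag and a force along $\vec v\times\vec g$ have order 1, and the first of these is already bounded in Ref. [8]. The gradient of a potential with Legendre multipoles up to $\ell$ has order $\ell$; such expansions are used for dark matter wake forces [16]. The $Q$ term in general has nonzero curl.

The squared magnitude

$$
S(c)=|\vec f_\perp|^2=(1-c^2)\,[P(c)^2+Q(c)^2] \tag{27}
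$$

is a polynomial of degree at most $2\ell$. If $\hat v$ has declination $\delta$ and hour angle $H$, then in Seattle

$$
c=c_0+c_1\cos H,\qquad c_0=\sin\theta_S\sin\delta,\qquad c_1=\cos\theta_S\cos\delta. \tag{28}
$$

The Earth's rotation thus scans a whole interval of $c$, and Eq. (15) constrains $S$ throughout it. We extend this constraint by the classical method of Chebyshev expansion [17]. Write

$$
S(c_0+c_1w)=\sum_{j=0}^{2\ell}s_jT_j(w),\qquad T_j(\cos H)=\cos jH. \tag{29}
$$

The daily mean is $s_0=\langle S\rangle\le f_{\rm rms}^2$. For $j\ge1$ we have $s_j=2\langle S\cos jH\rangle$. Since $S\ge0$ along the daily path, $|s_j|\le2s_0$.

In Seattle $c$ runs from $-\cos(\theta_S+\delta)$ to $\cos(\theta_S-\delta)$. In Budapest the same holds with $\theta_B$ and the declination $\delta'$ at the time of the EPF measurement. Each endpoint therefore moves by at most $\Delta=|\theta_B-\theta_S|+|\delta'-\delta|$. Every value of $w$ reached in Budapest satisfies

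$$
|w|\le1+\frac{\Delta}{\cos\theta_S\cos\delta}\equiv\cosh\zeta. \tag{30}
$$

In this range $|T_j(w)|\le\cosh j\zeta$. Summing Eq. (29) gives $S\le f_{\rm rms}^2\big(1+2\sum_{j=1}^{2\ell}\cosh j\zeta\big)$, that is,

$$
\boxed{\;f_{\max}\le f_{\rm rms}\left[\frac{\sinh(2\ell+\frac12)\zeta}{\sinh(\zeta/2)}\right]^{1/2}.\;} \tag{31}
$$

No coefficient of $P$ or $Q$ appears in this bound, so no choice of them evades it.

For a fixed celestial direction, precession changes $\delta$ by less than $0.6^\circ$ in the century between the experiments. With Eq. (17), this gives $\Delta\le0.014$.

Order 1 can be treated for every direction. There $P$ and $Q$ are constants, and Eq. (28) gives $\langle1-c^2\rangle\ge\cos^2\theta_S$. Hence $f_{\max}\le f_{\rm rms}/\cos\theta_S$.

Seasonal changes of direction are also covered. We apply the argument to one Seattle day whose mean square does not exceed that of the whole run, and include the drift in $\Delta$. For the galactic halo, $\delta\simeq48^\circ$ and the Earth's orbit shifts the direction by up to about $7.5^\circ$, so $\Delta\le0.29$. A seasonal change of overall amplitude multiplies the bound by the ratio of the largest to the smallest amplitude.

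The resulting limits are listed in Table I. All lie below the required field.

**Table I.** Upper limits on the field in Budapest, rounded upward. The EPF pattern requires $35\times10^{-9}$ m/s².

| Order | Declination | $\Delta$ | Limit on $f_{\max}$ ($10^{-9}$ m/s²) |
|---|---|---|---|
| $\ell=1$ | any | any | 0.3 |
| $\ell\le2$ | within $\pm89^\circ$ | 0.014 | 4 |
| $\ell\le5$ | within $\pm80^\circ$ | 0.014 | 4 |
| $\ell\le10$ | within $\pm60^\circ$ | 0.014 | 8 |
| $\ell\le3$, halo | within $\pm56^\circ$ | 0.29 | 9 |

A similar bound survives if a steady force of other origin is added in Seattle. Represent horizontal vectors by complex numbers, with real part North and imaginary part East. Equation (26) becomes $R(c)(v_N+iv_E)$, where $R=P\pm iQ$ according to the orientation of $\hat n$.

Both $c$ and $v_N$ are even in $H$, while $v_E=-\cos\delta\sin H$. The odd part of the field is orthogonal to every constant, so

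$$
\cos^2\delta\,\langle|R|^2\sin^2H\rangle\le f_{\rm rms}^2
$$

whatever steady field is present. Expand $R$ in the Chebyshev polynomials $U_j$, for which $\langle U_jU_k\sin^2H\rangle=\delta_{jk}/2$. The Cauchy–Schwarz inequality then bounds the contribution of the medium by

$$
f_{\max}\le\frac{\sqrt2\,f_{\rm rms}}{\cos\delta}\Big[\sum_{j=0}^{\ell-1}U_j(\cosh\zeta)^2\Big]^{1/2}. \tag{32}
$$

For the last row of Table I this is less than $7\times10^{-9}$ m/s².

### C. Forces from the Earth's Rotation

If $\hat v$ is the Earth's axis, the field is steady and $|\vec f_\perp|=\cos\theta\,|R(\sin\theta)|$.

The magnetic 5th force of Krause *et al.* is of this type. For their spherical Earth, its horizontal part at a given height is proportional to $\sin2\theta$ for every range [7, Eq. (47)]. By Eq. (17) this factor differs between the sites by less than 0.1%. For ranges long compared with the heights of the apparatus, Eq. (13) therefore limits the field in Budapest to $5\times10^{-12}$ m/s². This is 7000 times too small.

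For a general force of order $\ell$, factor $R$ into at most $\ell-1$ linear factors. Let $d$ be the distance from $\sin\theta_S$ to the nearest complex zero. Since $|\sin\theta_B-\sin\theta_S|\le2.4\times10^{-3}$,

$$
\frac{|\vec f_\perp(\theta_B)|}{|\vec f_\perp(\theta_S)|}\le1.004\left(1+\frac{2.4\times10^{-3}}{d}\right)^{\ell-1}. \tag{33}
$$

Equations (13) and (16) require this ratio to be at least 7000. That is impossible for $\ell=1$. For $\ell\ge2$ it requires

$$
d\le\frac{2.4\times10^{-3}}{6900^{1/(\ell-1)}-1}. \tag{34}
$$

Expressed as a north-south distance, the zero must lie within 4 m of the E-W pendulum for $\ell=2$, and within 14 km for $\ell\le10$. Such a force can be written down, but the latitude of the Seattle laboratory must be built into it.

## VII. Discussion

The exact response, Eq. (8), shows that the EPF design confers no special sensitivity to gradients or curls. A baryonic explanation of the EPF pattern requires a horizontal field at the sample that the E-W balance would have detected easily.

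The medium-induced forces of Table I and the magnetic force of the rotating Earth cannot supply this field while remaining undetected in Seattle. Scalar-vector models can, as can other rotation-induced forces, but only if the E-W pendulum happens to lie at a node. Equations (24) and (34) measure how special that location must be.

The numerical limits rest on the published results of Refs. [2,8], on the inferred bound in Eq. (15), and on the assumption $C\le2$. Equation (25) also rests on the site model, and Sec. VI A 1 shows that some such hypothesis is unavoidable.

We have not excluded screened forces, forces that changed over the intervening century, or cancellations at ranges well below a meter. Nor have we excluded forces that depend jointly on a celestial direction and on the terrain or the Earth's axis. Equation (16) applies to all of these and fixes the field they would have to produce. Our results do not identify the origin of the EPF pattern, but they favor seeking it in conventional effects such as those of Ref. [11].
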